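\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Primality of small polyominoes by height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

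\begin{document}

\begin{abstract}
Mascia, Rinaldo and Romeo stated, on the basis of a computer search, that a
polyomino of rank at most $14$ is prime if and only if it has no zig-zag walk.
We replace the search by an elementary argument on height functions of least
perimeter. With the published definition of a zig-zag walk, the statement holds
up to rank $12$ and fails in rank $13$. After a small correction of the
definition, we prove it up to rank $14$. Lastly, we give a one-paragraph proof
that grid polyominoes are prime.
\end{abstract}

\maketitle

\section{Introduction}

Qureshi \cite{Qu} attached to a polyomino $\MP$ the ideal $I_\MP$ of its inner
$2$-minors. This ideal is prime when $\MP$ has no holes \cite{HM,HQS,QSS}, and
when $\MP$ is a rectangle with one convex hole \cite{HQ,Sh}. Mascia, Rinaldo and
Romeo \cite{MRR} found an obstruction to primality, the zig-zag walk, and
conjectured that it is the only one. This has been confirmed for several
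families \cite{CN,La,WG}; see \cite{NQ} for a survey.

The main theorem of \cite{MRR} asserts the conjecture in rank at most $14$. Its
proof, which to our knowledge is the only one available, lists $123851$
polyominoes and tests their ideals with \texttt{Macaulay2}. Our aim is a proof
that can be checked by hand.

The statement needs a correction. Example \ref{ex:13} is a non-prime polyomino
of rank $13$ with no zig-zag walk in the sense of \cite{MRR}, so the theorem and
the conjecture are false as printed. The definition forbids two of the marked
corners of a walk to \emph{lie in} one inner interval, while the algebra only
forbids them to be \emph{opposite corners} of one. We call the corrected notion
a weak zig-zag walk (Definition \ref{def:zz}). In Section \ref{sec:14} we prove
the following.

\begin{theorem}\label{thm:main}
For a polyomino $\MP$ of rank at most $14$, these conditions are equivalent:
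\begin{enumerate}
\item $I_\MP$ is prime;
\item $\MP$ has no weak zig-zag walk.
\end{enumerate}
If $\rank(\MP)\le 12$, or if no row or column contains two entire holes of
$\MP$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\MP$ has no zig-zag walk.
\end{enumerate}
\end{theorem}

We encode a binomial that witnesses non-primality as an integer function on the
cells, and choose one of least perimeter. Its contours pass over the holes in
rectangular arches, and this forces $\MP$ to step down on both sides of a hole
(Lemma \ref{lem:step}). The steps are the missing corners that a zig-zag walk
needs. The bound $14$ enters only through inequality \eqref{eq:budget}, which
leaves four cases. No computation and no earlier primality theorem is used. In
Section \ref{sec:grid} the same encoding gives the other theorem of \cite{MRR},
on grid polyominoes.

Several ingredients are borrowed. Reducing vertex labelings by moves is due to
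Qureshi \cite{Qu}. Cutting a cycle along a chord is the idea behind \cite{QSS},
and rectilinear polygons are used in \cite{HM}. Lemma \ref{lem:height} is a form
of the known descriptions of the lattice of $\MP$; compare the zero-sum
condition of Zheng, Guo and Wu, recalled in \cite{WG}. Sums over quadrants are
also a standard tool for the Bruhat order. Proposition \ref{prop:nec} repeats
the argument of \cite{MRR}.

\section{Preliminaries}

We order $\ZZ^2$ componentwise. The \emph{cell} $\cell{p}$ is the closed unit
square with lower left corner $p\in\ZZ^2$. Two cells are \emph{adjacent} if they
share an edge. A \emph{polyomino} $\MP$ is a finite set of cells that is
connected under adjacency, and its \emph{rank} is the number of its cells. Its
\emph{holes} are the finite components of the set of cells not in $\MP$. A
\emph{gap} is a run of cells not in $\MP$, in a row or in a column, with a cell
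of $\MP$ at each end.

An \emph{interval} is a rectangle made of cells. It is \emph{inner} if all its
cells are in $\MP$. Let $S$ be the polynomial ring over a field, with a variable
$x_v$ for each vertex $v$ of $\MP$. The ideal $I_\MP\subset S$ is generated by
the \emph{inner $2$-minors} $x_ax_b-x_cx_d$, where $a,b$ and $c,d$ are the two
pairs of opposite corners of an inner interval.

An \emph{edge interval} is a horizontal or vertical segment made of edges of
cells of $\MP$. Consider the maximal edge intervals and, for each hole, the set
$\{v : v\le p\}$, where $\cell{p}$ is the lowest of the leftmost cells of the
hole. Give each of these sets a variable, and map $x_v$ to the product of the
variables of the sets containing $v$. The kernel is the \emph{toric ideal}
$J_\MP$ of \cite{MRR}. It is prime, and it is spanned by the binomials
$x^\alpha-x^\beta$ such that $\alpha-\beta$ has sum zero on each of the sets.

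\section{The toric ideal and zig-zag walks}

A \emph{height function} is a finitely supported function $h$ from the cells to
$\ZZ$. Put
\[
\partial h(i,j)=h\cell{i,j}+h\cell{i-1,j-1}-h\cell{i-1,j}-h\cell{i,j-1}.
\]
By telescoping,
\begin{equation}\label{eq:sum}
h\cell{p}=\sum_{v\le p}\partial h(v)=\sum_{v\ge p+(1,1)}\partial h(v).
\end{equation}
If $h$ is supported on $\MP$, let $f_h=x^{(\partial h)^+}-x^{(\partial h)^-}$.
The indicator functions $1_R$ of the inner intervals give the inner $2$-minors.

\begin{lemma}\label{lem:height}
We have $x^\alpha-x^\beta\in J_\MP$ if and only if $\alpha-\beta=\partial h$ for
a height function $h$ supported on $\MP$. In particular, the $f_h$ generate
$J_\MP$, and $I_\MP\subseteq J_\MP$.
\end{lemma}

\begin{proof}
Let $\delta=\alpha-\beta$ and $h\cell{p}=\sum_{v\le p}\delta(v)$. Then
$\partial h=\delta$, and by \eqref{eq:sum} there is no other candidate. The jump
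of $h$ across an edge is the sum of $\delta$ on a half-line ending at that edge.
Hence $\delta$ has sum zero on all maximal edge intervals exactly when $h$ has
no jump between cells outside $\MP$, that is, when $h$ is zero on the exterior
and constant on each hole. The remaining conditions say that these constants
vanish.
\end{proof}

Symmetries of $\ZZ^2$ change $\partial$ at most by a sign, so we use them
freely.

\begin{definition}\label{def:zz}
Let $I_1,\dots,I_\ell$ be distinct inner intervals, indexed cyclically. Suppose
that $v_i,z_i$ and $u_i,v_{i+1}$ are the two pairs of opposite corners of $I_i$,
and that $I_i\cap I_{i+1}=\{v_{i+1}\}$. The sequence is a \emph{zig-zag walk}
\cite[Definition 3.2]{MRR} if
\begin{enumerate}
\item[(Z)] for $i\ne j$, no inner interval contains both $z_i$ and $z_j$.
\end{enumerate}
It is a \emph{weak zig-zag walk} if
\begin{enumerate}
\item[(W)] for $i\ne j$, the points $z_i,z_j$ are not opposite corners of an
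inner interval, and $z_i\ne u_j$.
\end{enumerate}
\end{definition}

Condition (Z) implies (W), since $z_i=u_j$ would put $z_i$ and $z_j$ in $I_j$.
The further requirement in \cite{MRR}, that $v_i$ and $v_{i+1}$ lie on one edge
interval, holds automatically.

\begin{proposition}\label{prop:nec}
If $\MP$ has a weak zig-zag walk, then $I_\MP$ is not prime.
\end{proposition}

\begin{proof}
Multiplying the congruences $x_{v_i}x_{z_i}\equiv x_{v_{i+1}}x_{u_i}$ gives
$\prod x_{v_i}\cdot(\prod x_{z_i}-\prod x_{u_i})\in I_\MP$. No monomial is in
$I_\MP$. By (W), the second factor is nonzero and no term of an inner $2$-minor
divides $\prod x_{z_i}$. So this factor is not in $I_\MP$ either.
\end{proof}

Let $G$ be an interval. An \emph{arm} of $G$ is the largest inner interval that
shares a given full side with $G$ and lies beyond that side. Two consecutive
arms span a \emph{block} at a corner of $G$, as in Figure \ref{fig}(A).

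\begin{lemma}\label{lem:cross}
If $G$ has four arms, and neither $G$ nor any of its four blocks is inner, then
the arms form a zig-zag walk.
\end{lemma}

\begin{proof}
Take the corners of $G$ as the $v_i$. An interval containing $z_i$ and $z_{i+1}$
contains a block, and one containing $z_i$ and $z_{i+2}$ contains $G$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[dashed] (0,0) rectangle (5,4);
\draw[thick,fill=gray!30] (0,1.4) rectangle (1.7,2.6);
\draw[thick,fill=gray!30] (3.3,1.4) rectangle (5,2.6);
\draw[thick,fill=gray!30] (1.7,0) rectangle (3.3,1.4);
\draw[thick,fill=gray!30] (1.7,2.6) rectangle (3.3,4);
\node at (2.5,2) {$G$};
\node at (2.5,3.3) {\small arm};
\node at (4.15,3.3) {\small block};
\fill (0,2.6) circle (3pt) node[left] {$z_1$};
\fill (3.3,4) circle (3pt) node[above] {$z_2$};
\fill (5,1.4) circle (3pt) node[right] {$z_3$};
\fill (1.7,0) circle (3pt) node[below] {$z_4$};
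\node at (2.5,-1.1) {(A)};
\begin{scope}[xshift=8.5cm]
\foreach \x/\y in {1/0,2/0,3/0,0/1,2/1,4/1,0/2,1/2,2/2,3/2,4/2,1/3,3/3}
  \draw[thick,fill=gray!30] (\x,\y) rectangle +(1,1);
\fill (0,2) circle (3pt) node[left] {$z_1$};
\fill (2,4) circle (3pt) node[above] {$z_2$};
\fill (3,0) circle (3pt) node[below] {$z_3$};
\fill (4,4) circle (3pt) node[above] {$z_4$};
\fill (5,1) circle (3pt) node[right] {$z_5$};
\fill (1,0) circle (3pt) node[below] {$z_6$};
\node at (2.5,-1.1) {(B)};
\end{scope}
\end{tikzpicture}
\caption{(A) Arms and blocks. (B) A non-prime polyomino without zig-zag walks.}
\label{fig}
\end{figure}

The next example explains the correction. The proof of Theorem \ref{thm:main}
does not depend on it.

\begin{example}\label{ex:13}
Let $\MP\subset[0,5]\times[0,4]$ be the polyomino of rank $13$ in Figure
\ref{fig}(B), and write $ij$ for the point $(i,j)$. The corners
\[
(v_i)=(11,12,22,32,42,41),\qquad (z_i)=(02,24,30,44,51,10)
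\]
define a weak zig-zag walk, so $I_\MP$ is not prime.

Suppose that $\MP$ has a zig-zag walk. At each $v_i$ two cells of $\MP$ meet
diagonally. Up to the mirror symmetry of $\MP$, there are six such points. The
table lists the possible neighbours of each in the sequence $(v_i)$, with one
line for each of the two quadrants. A walk arrives from one line and leaves to
the other.
\[
\begin{array}{c|c|c|c|c|c}
11&12&13&21&22&23\\ \hline
12,\,13&11&11&11&12&13\\
21,\,41&22,\,42&23&22,\,23,\,31&21,\,32&21,\,33
\end{array}
\]
By (Z), each of $R_1=[1,4]\times[0,1]$, $R_2=[0,5]\times[2,3]$ and
$R_3=[2,3]\times[0,3]$ contains at most one $z_i$.

The step $11\to21$ has $z=20\in R_3$, and the next interval lies in $R_3$. This
excludes $11\to21$ and its mirror image $41\to31$. The step $21\to11$ has
$z=10\in R_1$. It follows either $41\to31\to21$, or a step from $22$ or $23$
with $z=31\in R_1$, so it is excluded too. Thus the walk avoids $21$ and $31$.
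By the table and by symmetry, we may assume that it contains $41\to11$, with
$z=10\in R_1$. There are three continuations. For $11\to12\to42$ we get
$02,43\in R_2$. For $11\to12\to22\to32$ the last $z$ is in $R_1$. For
$11\to13\to23\to33$ the first $z$ is $03\in R_2$, and the last is in $R_1$ or
$R_2$. Each contradicts (Z).
\end{example}

\section{Polyominoes of rank at most 14}\label{sec:14}

Throughout this section, $\rank(\MP)\le14$ and $I_\MP$ is not prime. The
\emph{perimeter} $\per(h)$ is the sum of the absolute jumps of $h$ across all
unit edges. Since $I_\MP\ne J_\MP$, we can fix $h$ supported on $\MP$ with
$f_h\notin I_\MP$ and $\per(h)$ least.

Orient each unit edge so that the larger value of $h$ is on its left, and take
it with multiplicity equal to the jump. At a vertex $v$, outflow minus inflow is
$\partial h(v)$ along horizontal edges and $-\partial h(v)$ along vertical ones.
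Join incoming to outgoing edges, going straight as often as possible. We obtain
closed paths of total length $\per(h)$, the \emph{contours}. Their maximal
straight parts are their \emph{sides}. Call a turn positive if it goes from
vertical to horizontal, and negative otherwise. The contours make exactly
$|\partial h(v)|$ turns at $v$, all with the sign of $\partial h(v)$.

The winding number of any closed lattice path $\pi$ is a height function $g$.
Its perimeter is at most the length $|\pi|$, and $\partial g(v)$ is the signed
number of turns of $\pi$ at $v$. We call $\pi$ \emph{null} if $g$ is supported
on $\MP$. The winding numbers of the contours add up to $h$.

\begin{lemma}\label{lem:min}
\begin{enumerate}
\item[(a)] No closed part $\pi$ of a contour with $0<|\pi|<\per(h)$ is null.
\item[(b)] Let a segment $\sigma$ prolong a side of a contour beyond a corner
$q$, up to another point $w$ of that contour. Then $\sigma$ and a part $\pi$ of
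the contour between $q$ and $w$ do not form a null path.
\item[(c)] Let $e=[l,r]\times\{y\}$ and $e'=[l',r']\times\{y'\}$, with $y<y'$,
be oppositely directed sides crossing a common column. Suppose that both sides
next to $e'$ descend at least to height $y$. If $l\le l'$, then
$[l',r]\times[y,y']$ is not inner. If $l'\le l$, then $[l,r']\times[y,y']$ is
not inner.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=(\partial h)^+$ and $\beta=(\partial h)^-$. No $g$ supported on
$\MP$ satisfies
\[
f_g\in I_\MP,\qquad \per(h-g)<\per(h),\qquad
(\partial g)^+\le\alpha\ \text{ or }\ (\partial g)^-\le\beta .
\]
Indeed, minimality would give $f_{h-g}\in I_\MP$. Then $x^\alpha$ and $x^\beta$
would both be congruent to $x^{\alpha-\partial g}$, or both to
$x^{\beta+\partial g}$. We produce such a $g$ whenever an assertion fails.

In (a) and (b), let $g$ be the winding number of the null path. Both $g$ and
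$h-g$ have smaller perimeter than $h$. This is clear in (a), and in (b) it holds
because $\sigma$ is shorter than $\pi$ and than the rest of the contour. So
$f_g\in I_\MP$. All turns of the null path but at most one are turns of the
contour, with the same sign. The exception is at the closing point in (a), and
at $w$ in (b); at $q$ the path goes straight or turns with the sign of the
contour. One turn spoils at most one of the two inequalities.

In (c), let $R$ be the interval in question. Orient its boundary like $e$ and
$e'$, and let $g=\pm1_R$ be its winding number. The contours run in the same
direction along one full horizontal side of $R$, one full vertical side, and
part of a third side. This is more than half of the boundary, so
$\per(h-g)<\per(h)$. Two opposite corners of $R$ are the initial points of $e$
and $e'$, or their final points. This gives one of the two inequalities.
\end{proof}

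A cell is \emph{enclosed} if it lies in a finite component of the set of cells
where $h=0$. Let $\MH$ be the set of enclosed cells not in $\MP$. It is a union
of holes.

The set $\MH$ is not empty. Otherwise every closed lattice path within $\supp h$
and the enclosed cells is null. By (a), there is then just one contour, and it
is a simple polygon. It has no reflex corner, because prolonging a side there
through the interior contradicts (b). So it bounds an inner interval, and
$f_h\in I_\MP$.

Let $Q$ be the smallest interval containing $\MH$. Say it has $a$ columns and
$b$ rows, with $a\ge b$. Let $\gamma$ be the number of gaps contained in $\MH$,
and call the other gaps \emph{outer}. A hole meeting $a'$ columns and $b'$ rows
contains at least $a'+b'$ gaps. Thus a single cell contributes $2$ to $\gamma$,
a domino $3$, and any other hole at least $4$.

Suppose that $\MP$ has $m$ maximal horizontal and vertical runs of cells in
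total. Its adjacency graph is connected and has $2\rank(\MP)-m$ edges. Hence
$\rank(\MP)=m-1+\mu$, where the cycle rank $\mu$ is at least the number of
$2\times2$ squares in $\MP$. Also, $m$ is the total number of rows, columns and
gaps of $\MP$. Now $\MP$ meets the $b+2$ rows and the $a+2$ columns through or
next to $Q$; call its other rows and columns \emph{extra}. Put
\[
\eps=\#\{\text{extra rows and columns}\}+\#\{\text{outer gaps}\}+\mu .
\]
Then
\begin{equation}\label{eq:budget}
a+b+\gamma+\eps=\rank(\MP)-3\le 11 .
\end{equation}
In particular, if $a+b\ge6$, then $\gamma\ge4$ and $\eps\le1$.

Let $D$ be the union of $\supp h$, of $Q$, and of the finite components of the
set of remaining cells. A closed curve in $D$ has winding number zero outside
$D$.

\begin{lemma}\label{lem:D}
Every cell of $D$ outside $Q$ is in $\MP$. If $a+b\le5$, then every cell of $D$
outside $\MH$ is in $\MP$.
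\end{lemma}

\begin{proof}
If $a+b\le5$, each cell of $Q$ is in $\MH$ or adjacent to a cell of $\MH$. So
$D$ consists of $\supp h$ and the enclosed cells, and both claims follow. Let
$a+b\ge6$. A cell of $D\setminus\MP$ that is, say, higher than $Q$ has cells of
$\supp h$ to its left, to its right and above it. This gives an outer gap and an
extra row, whereas $\eps\le1$.
\end{proof}

The next two lemmas are stated for the top of $Q$, and hold for each of its four
sides. Let $B$ be the maximal horizontal run of cells of $D$ containing the top
row of $Q$, and let $\lambda$ be its horizontal midline. Let $U$ be the
component of $D\setminus\lambda$ that contains the upper half of $B$. An
\emph{arch} is the left, upper and right boundary of a rectangle in $D$ whose
base lies on $\lambda$.

\begin{lemma}\label{lem:arch}
Every maximal part of a contour in $U$ is an arch.
\end{lemma}

\begin{proof}
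Let $T$ be the part of $B\cup Q$ strictly below $\lambda$. It is disjoint from
$U$. Otherwise some closed curve in $D$ would cross $\lambda$ exactly once, and
would wind differently around the two cells just beyond the ends of $B$. Since
$T$ is connected and reaches the boundary of $D$, closed curves in
$U\cup\lambda$ have winding number zero on $T$. By Lemma \ref{lem:D}, all closed
lattice paths in $U$ are therefore null.

Some contour crosses $\lambda$, because $B$ meets both $\MH$ and $\supp h$. So
Lemma \ref{lem:min}(a) shows that $U$ contains no closed part of a contour. Thus
a maximal part in $U$ is a simple path with both ends on $\lambda$. Close it
along $\lambda$ to a simple polygon. As $T$ is outside this polygon, the
interior lies in $U$ and the two corners on $\lambda$ are convex. At a reflex
corner we could prolong the horizontal side through the interior until it meets
the path again, contrary to Lemma \ref{lem:min}(b). Hence the polygon is a
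rectangle.
\end{proof}

For a cell $X$ of $B$, let $n(X)$ be the number of consecutive cells of $\MP$
directly above $X$.

\begin{lemma}\label{lem:step}
Let $X$ be an enclosed cell in the top row of $Q$. On each side of $X$ there is
a cell $Y$ of $B$ with $n(Y)<n(X)$. It can be chosen in $\MP$ or in a gap of its
row.
\end{lemma}

\begin{proof}
Go up from $X$ until leaving $D$. The function $h$ starts at zero, becomes
nonzero, and returns to zero. So we cross two oppositely directed sides $e$ and
$e'$, which we name as in Lemma \ref{lem:min}(c). By Lemma \ref{lem:arch}, both
are tops of arches. Suppose that $n(Y)\ge n(X)$ for all $Y$ between $X$ and the
abscissa $\max(r,r')$. Then $[\max(l,l'),\max(r,r')]\times[y,y']$ is inner,
since its remaining columns lie under the arch of $e'$. This contradicts Lemma
\ref{lem:min}(c). The cell $Y$ so found is in $\MP$ or in a gap, because
contours cross its row on both sides of it. The left side is symmetric.
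\end{proof}

\begin{remark}\label{rem:block}
Let $G\subseteq Q$ be an interval of enclosed cells that meets the top row of
$Q$. Apply Lemma \ref{lem:step} to a top cell of $G$ with least $n$. The cells
$Y$ then lie outside $G$. If the left arm of $G$ contains the left one, as it
does when it reaches the end of $B$, then the upper left block of $G$ is not
inner. The same holds on the right.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:nec} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
clear. Let $I_\MP$ be non-prime, and keep the notation above, with
$Q=[0,a]\times[0,b]$. We find a zig-zag walk, except at the end of Case 1. There
we find a weak one, two holes lie in one row, and $\rank(\MP)\ge13$.

\smallskip
\emph{Case 1: $b=1$.} If $\MH=Q$, apply Remark \ref{rem:block} at the top and at
the bottom, and then Lemma \ref{lem:cross} with $G=Q$. Three holes would give
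$a\ge5$ and $\gamma\ge6$, contrary to \eqref{eq:budget}. So let $Q$ consist of a
hole $G_1=[0,c]\times[0,1]$, an interval $M=[c,d]\times[0,1]$, and a hole
$G_2=[d,a]\times[0,1]$.

The interval $M$ is inner. For $a\le4$ this is Lemma \ref{lem:D}. For $a\ge5$ we
have $\eps\le1$, while a cell of $M\setminus\MP$ gives two outer gaps: one in
its row, and one in its column or in a neighbouring row.

Let $n_1,n_M,n_2$ be the minima of $n$ on $G_1,M,G_2$. Call the top \emph{split}
if $n_M<\min(n_1,n_2)$. In that case no upper block of $G_1$ or $G_2$ is inner,
by this inequality and Remark \ref{rem:block}. Otherwise the minimum of $n$ on
$Q$ is attained in $\MH$. Then $Q$ has an upper arm, and by Lemma \ref{lem:step}
its upper blocks are not inner. The same applies to the bottom. If both top and
bottom are split, use Lemma \ref{lem:cross} with $G=G_1$. If neither is, use it
with $G=Q$.

By symmetry, it remains to suppose that only the top is split, and that
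$n_1\ge n_2$. Let the left, right and lower arms of $Q$ have thickness $t$, $t'$
and $s$. Take the six inner intervals with the following opposite corners.
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
v_i&(0,0)&(0,1)&(c,1)&(d,1)&(a,1)&(a,0)\\
z_i&(-t,1)&(c,1+n_1)&(d,-s)&(a,1+n_2)&(a+t',0)&(0,-s)
\end{array}
\]
No $z_i$ is a $u_j$. The interval spanned by $z_i$ and $z_j$ contains a hole for
$ij=13$, $15$, $25$, $26$, $34$, $46$. It contains one of the non-inner blocks
for $ij=12$, $14$, $16$, $23$, $35$, $45$, $56$. The points $z_3,z_6$ are on one
horizontal line. So are $z_2,z_4$, unless $n_1>n_2$, and then their interval
contains the non-inner row just above the upper arm of $G_2$. Thus (W) holds.

Here $a+b+\gamma\ge8$, and the split top gives an outer gap. There is also an
extra row or column, since otherwise the left arm of $Q$ would be an isolated
cell. So $\rank(\MP)\ge13$ by \eqref{eq:budget}.

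\smallskip
\emph{Case 2: $b=2$, and $\MH$ contains a column of $Q$ adjacent to all its
other columns.} Then every column of $Q$ meets $\MH$. We claim that no side $e$
runs along the line $y=1$ inside $Q$. Otherwise, by symmetry, $e$ has
$\cell{a-1,0}\in\MH$ below it and $Z=\cell{a-1,1}$ above it, with $h(Z)\ne0$.
The previous column of $Q$ lies in $\MH$, so the left end of $e$ is at $l=a-1$.
Going up from $Z$ within $D$, we cross an oppositely directed side $e'$. It is
the top of an arch, and $l'\le l$. The interval $[l,r']\times[1,y']$ consists of
$Z$ and of cells of $D$ outside $Q$. So it is inner, contrary to Lemma
\ref{lem:min}(c).

Hence $h=0$ on $Q$, and all cells of $Q$ are enclosed. The last cell of $B$ is
then in $\supp h$, so the right end of $B$ lies on a vertical side. By Lemma
\ref{lem:arch} for the right side of $Q$, this side belongs to a sideways arch
based in the last column of $Q$. By the claim, the arch spans both rows of $Q$.
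So the right arm of $Q$ reaches the end of $B$. The same holds on the left and
at the bottom. Now Remark \ref{rem:block} and Lemma \ref{lem:cross} apply to
$G=Q$.

\smallskip
\emph{Case 3: $b=2$ and $\MH$ contains a column of $Q$, but Case 2 does not
apply.} We show that this cannot happen. Here $a\ge3$ and $\gamma\ge5$. So
$\eps\le1$, with equality only if $a=3$ and $\gamma=5$. The column is the first
or the last of $Q$. This is clear for $a=3$, and for $a\ge4$ inequality
\eqref{eq:budget} makes $\MH$ a domino and a single cell. Say it is column $0$.

If both $\cell{0,0}$ and $\cell{0,1}$ had two consecutive cells of $\MP$
directly to their left, we would have an extra column and a square. So one of
them has just one. Lemma \ref{lem:step}, for the left side, gives two cells of
$\MP$ in column $0$ whose left neighbours are not in $\MP$. As $\MP$ is
connected, column $0$ has a third cell of $\MP$, whose left neighbour is in
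$\MP$. This requires an extra row. Hence $a=3$ and $\gamma=5$, the polyomino has
exactly five rows, and it has no extra column, outer gap or square.

Up to reflection, $\MH$ now consists of column $0$ of $Q$, the cell
$\cell{2,0}$, and possibly $\cell{1,0}$. The same argument at $\cell{2,0}$ gives
three cells of $\MP$ in column $2$. Two of them are adjacent, as this column has
only one gap. Their left neighbours are in $\MP$. In row $1$ this follows from
Lemma \ref{lem:D}, and each of the three rows outside $Q$ has a cell of $\MP$ in
column $0$ and no gap. So $\MP$ contains a square, a contradiction.

\smallskip
\emph{Case 4: $b\ge3$, or $b=2$ and $\MH$ contains no column of $Q$.} If $\MH$
has three or more holes, \eqref{eq:budget} gives $a=3$ and $b=2$. Up to
reflection, the holes are $\cell{0,0}$, $\cell{1,1}$ and $\cell{2,0}$. Lemma
\ref{lem:cross} applies to $G=\cell{1,1}$: the lower blocks contain holes, and
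Remark \ref{rem:block} handles the upper ones.

Otherwise $\MH$ consists of two holes with no common row or column, one a single
cell $X$ and the other a cell or a domino. For $b\ge3$ this follows from
$\gamma\le5$. For $b=2$ the holes are horizontal bars with no common column, and
their total length $k$ satisfies $2k+4\le a+b+\gamma\le11$. We may take
$X=\cell{0,0}$, and we show that Lemma \ref{lem:cross} applies to $G=X$.

Let $a+b\le5$. By Lemma \ref{lem:D} and Remark \ref{rem:block}, used at the
bottom and on the left, three blocks of $X$ are not inner. The upper right block
contains the other hole.

Let $a+b\ge6$. Then $\eps=0$, or $\eps=1$ and both holes are single cells.
Exchanging the holes if necessary, we may assume that $\MP$ misses row $-2$ and
column $-2$, and that $X$ is the only gap of row $0$ and of column $0$. The
cells given by Lemma \ref{lem:step} then lie in the arms of $X$, so the same
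three blocks are not inner. In particular $\cell{-1,-1}\notin\MP$, and
connectedness gives $\cell{-1,1},\cell{1,-1}\in\MP$. Therefore the upper and the
right arm of $X$ have at least two cells each. If the upper right block were
inner, it would form two squares with these arms, contrary to $\eps\le1$.
\end{proof}

\section{Grid polyominoes}\label{sec:grid}

A grid polyomino \cite[Definition 4.1]{MRR} is obtained from an interval by
removing the cells $\cell{i,j}$ with $(i,j)$ in a certain product set. A product
set is closed under componentwise minimum, and we need nothing else. Primality
of grid polyominoes was also obtained with Gr\"obner bases in \cite{MRR2}, and
primality of the class below is a special case of the main theorem of \cite{WG}.
Only the short proof is claimed here.

\begin{theorem}
Let $\MP$ be a polyomino obtained from an interval by removing a set of cells
closed under componentwise minimum. Then $I_\MP=J_\MP$.
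\end{theorem}

\begin{proof}
Let $x^\alpha-x^\beta\in J_\MP$. Replacing the lower left and upper right
corners of an inner interval by the other two corners lowers the weight
$\sum ij\,\alpha(i,j)$. So, modulo $I_\MP$, we may assume that neither monomial
allows such a replacement. Write $\alpha-\beta=\partial h$ as in Lemma
\ref{lem:height}. Suppose that $h\ne0$, and take $p$ minimal with
$h\cell{p}\ne0$, say $h\cell{p}>0$. Then $\partial h(p)>0$, so $x_p$ divides
$x^\alpha$. Hence $\partial h(v)\le0$ for each upper right corner $v$ of an
inner interval with lower left corner $p$. Let $\cell{q}$ be the least removed
cell with $q\ge p$. The corners in question are the vertices $v\ge p+(1,1)$ of
the ambient interval with $v\not\ge q+(1,1)$. By \eqref{eq:sum}, the sum of
$\partial h$ over them is $h\cell{p}-h\cell{q}=h\cell{p}>0$. If there is no such
$q$, the sum is again $h\cell{p}$. This is a contradiction, so $\alpha=\beta$.
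\end{proof}

\begin{corollary}
Every grid polyomino satisfies $I_\MP=J_\MP$, and so is prime.
\end{corollary}

By Theorem \ref{thm:main} and Example \ref{ex:13}, the least rank of a non-prime
polyomino without zig-zag walks is $13$. We leave open the corresponding problem
for weak walks.

\begin{question}
Is there a non-prime polyomino without weak zig-zag walks? If so, what is its
least possible rank?
\end{question}

\begin{thebibliography}{99}

\bibitem{CN} C. Cisto, F. Navarra, \emph{Primality of closed path polyominoes},
arXiv:2006.13935.

\bibitem{HQS} J. Herzog, A. A. Qureshi, A. Shikama, \emph{Gr\"obner bases of
balanced polyominoes}, Math. Nachr. \textbf{288} (2015), 775--783.

\bibitem{HM} J. Herzog, S. Saeedi Madani, \emph{The coordinate ring of a simple
polyomino}, Illinois J. Math. \textbf{58} (2014), 981--995.

\bibitem{HQ} T. Hibi, A. A. Qureshi, \emph{Nonsimple polyominoes and prime
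ideals}, Illinois J. Math. \textbf{59} (2015), 391--398.

\bibitem{La} N. Larney, \emph{Primality of dilated closed path polyominoes},
arXiv:2609.30086.

\bibitem{MRR} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of multiply
connected polyominoes}, Illinois J. Math. \textbf{64} (2020), 291--304;
arXiv:1907.08438.

\bibitem{MRR2} C. Mascia, G. Rinaldo, F. Romeo, \emph{Primality of polyomino
ideals by quadratic Gr\"obner basis}, Math. Nachr. (2022); arXiv:2005.08758.

\bibitem{NQ} F. Navarra, A. A. Qureshi, \emph{Recent advances in the theory of
polyomino ideals}, arXiv:2511.22778.

\bibitem{Qu} A. A. Qureshi, \emph{Ideals generated by $2$-minors, collections of
cells and stack polyominoes}, J. Algebra \textbf{357} (2012), 279--303.

\bibitem{QSS} A. A. Qureshi, T. Shibuta, A. Shikama, \emph{Simple polyominoes
are prime}, J. Commut. Algebra \textbf{9} (2017), 413--422.

\bibitem{Sh} A. Shikama, \emph{Toric rings of nonsimple polyominoes},
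arXiv:1503.04782.

\bibitem{WG} H. Wang, J. Guo, \emph{A class of polyocollection ideals with
quadratic Gr\"obner bases}, arXiv:2607.22108.

\end{thebibliography}

\end{document}
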